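\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{conjecture}{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{convention}{Convention}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{Stationary Meandric Systems with a Unique Infinite Path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
An infinite meandric system is the union of two noncrossing perfect matchings of the integers, one drawn above the line and one below. Curien, Kozma, Sidoravicius, and Tournier conjectured that the union of two independent stationary matchings, each ergodic under every nonzero translation, cannot have exactly one infinite component. We disprove this conjecture. We construct a stationary noncrossing matching with trivial tail such that two independent copies of it almost surely form exactly one infinite path. Its arc lengths have finite moments of all orders less than one, which is the best possible. The proof uses an associated graph, called the cluster spine, and a hierarchy of blocks that can be recolored independently without breaking the infinite path.
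\end{abstract}
\maketitle

\section{Introduction}
An infinite meandric system is a pair $(F^+,F^-)$ of noncrossing perfect matchings of $\Z$. We draw $F^+$ by arcs in the upper half-plane and $F^-$ by arcs in the lower one. Every component of the union is a finite loop or a bi-infinite path. The \emph{uniform} system is obtained by reading both matchings from independent sequences of fair random parentheses. It was introduced by Curien, Kozma, Sidoravicius, and Tournier~\cite{CKST}, and F\'eray and Th\'evenin~\cite{FT} identified it as the local limit of uniform finite meandric systems. We refer the reader to~\cite{BGP,Wei} for its connections with percolation and random planar maps.

Adapting the argument of Burton and Keane~\cite{BK}, the authors of~\cite{CKST} proved that the uniform system has at most one infinite path. They predicted that it has none, and that this is an instance of a general principle.

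\begin{conjecture}[{\cite[Section~1]{CKST}}]
Let $F^+$ and $F^-$ be independent random matchings of $\Z$, possibly with crossings and with different laws. Suppose that each of them is stationary and is ergodic under every nonzero translation. Then, almost surely, the number of infinite components of $F^+\cup F^-$ is different from one.
\end{conjecture}

Ergodicity under the translation by $2$ is a natural assumption here. The matchings with arcs $\{2i,2i+1\}$ and $\{2i-1,2i\}$ form a single path, but if one of them is shifted by one step, the path breaks into loops of length two. The assumption forbids a matching to have a recognizable parity. A unique infinite path would therefore have to survive a change of parity of one matching relative to the other, at arbitrarily large scales. Parity arguments are indeed effective in this setting: Borga, Gwynne, and Park~\cite{BGP} used one to find large loops in uniform meandric systems. They also proved that the half-plane version of the uniform system has no infinite path. We know of no earlier counterexample to the conjecture, even with crossings.

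The aim of this paper is to show that the conjecture is false, and remains false under several additional assumptions. We write $F(v)$ for the partner of $v$ in a matching $F$. A random matching has \emph{trivial tail} if every event in $\bigcap_n\sigma(F(v)\colon |v|>n)$ has probability $0$ or $1$.

\begin{theorem}\label{thm:main}
There is a stationary random noncrossing perfect matching $F$ of $\Z$ with the following properties.
\begin{enumerate}
    \item $F$ has trivial tail. In particular, it is mixing, and hence ergodic under every nonzero translation.
    \item $\E|F(0)|^\alpha<\infty$ for every $0<\alpha<1$.
    \item If $F^+$ and $F^-$ are independent copies of $F$, then $F^+\cup F^-$ almost surely has exactly one infinite component.
\end{enumerate}
\end{theorem}

The theorem makes no assertion about the uniform system. It shows that independence, planarity, equality of the two laws, and tail triviality do not together exclude a unique infinite path.

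Our argument has parallels in the treatment of singular meanders by Belousov and Georgievskaia~\cite{BG}. They form a \emph{component spine} by identifying the vertices of a path that belong to the same component. They then describe the realizations of a permutation by the cut space of this graph over $\F_2$, and show that the color changes on its blocks are independent. Both devices have analogues here, although we do not need their theorems. The paper has three parts.

\subsection*{The cluster spine}
In Section~\ref{sec:spine} we color the gaps between consecutive integers by parity and group them into clusters, as in~\cite[Section~2]{BGP}. The components of a meandric system are cuts of the resulting spine (Theorem~\ref{thm:cuts}). This reduces both the existence and the uniqueness of an infinite path to the construction of chains of gaps of one color.

\subsection*{Blocks and recolorings}
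In Section~\ref{sec:construction} we build $F$ from nested blocks, by cutting and stacking with random offsets in the spirit of Ornstein~\cite{Ornstein}. An odd offset exchanges the two colors inside a block, and different blocks are recolored independently. The offsets make the tail trivial (Theorem~\ref{thm:tail}).

\subsection*{The infinite path}
In Section~\ref{sec:path} we prove that both colors are linked from each scale to the next, whatever the offsets are (Theorem~\ref{thm:linking}). Neither matching has access to the colors of the other. Each of them therefore provides long chains of faces of both colors, and the other one uses the chain that it needs. As a result, infinite clusters of the two colors coexist. Coexistence for invariant percolation on $\Z^2$ was obtained by H\"aggstr\"om and Mester~\cite{HM}; the difficulty in our setting is that the configuration consists of two independent halves.

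\section{Cluster spine and its cuts}\label{sec:spine}
We call the elements of $\Z$ on which the matchings are defined \emph{points}. For $x\in\Z$, the \emph{gap} $x$ is the interval between the points $x$ and $x+1$. The \emph{color} of a gap is its parity.

\begin{definition}\label{def:face}
    Let $F$ be a noncrossing perfect matching of $\Z$. Two gaps $x\leq x'$ belong to the same \emph{face} of $F$ if the points $x+1,\dots,x'$ are matched among themselves. A \emph{height function} of $F$ is a function $h$ on the gaps such that $h(v)-h(v-1)$ equals $1$ if $F(v)>v$ and $-1$ otherwise.
\end{definition}

Thus, $x$ and $x'$ belong to the same face if and only if $h(x)=h(x')=\min_{[x,x']}h$. All gaps of a face have the same color. Conversely, let $h$ have increments $\pm1$, and suppose that every bounded set lies in an interval on which $h$ attains its minimum at both ends. Then the usual pairing of up-steps with down-steps defines a noncrossing perfect matching with height function $h$.

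\begin{convention}
    Throughout this paper, the symbols $+$ and $-$ are called \emph{sides}, and $\bar\rho$ denotes the side opposite to $\rho$. Intervals are intervals of integers.
\end{convention}

\begin{definition}\label{def:spine}
    Let $(F^+,F^-)$ be a meandric system. A \emph{link} of side $\rho$ is a pair of gaps $x\leq x'$ in one face of $F^\rho$. It \emph{passes over} the points $x+1,\dots,x'$. A \emph{chain} is a finite sequence of gaps in which consecutive gaps are joined by specified links. A \emph{cluster} is a maximal set of gaps joined by chains. The \emph{cluster spine} is the multigraph whose vertices are the clusters and which has, for each point $v$, an edge joining the clusters of the gaps $v-1$ and $v$.
\end{definition}

\begin{theorem}\label{thm:cuts}
    Every component $C$ of a meandric system is a cut of its cluster spine. That is, there is an $\F_2$-valued function $\psi_C$ on the gaps, constant on clusters, such that
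    \begin{equation}\label{eq:cut}
        \psi_C(v-1)+\psi_C(v)=1\quad\Longleftrightarrow\quad v\in C.
    \end{equation}
    If $C$ is finite, then $\psi_C$ can be chosen to vanish on all infinite clusters.
\end{theorem}

\begin{proof}
    Condition~\eqref{eq:cut} defines $\psi_C$ up to a constant. The points of $C$ over which a link of side $\rho$ passes are paired by $F^\rho$, so their number is even. Hence $\psi_C$ is constant on clusters. A finite component has an even number of points, so in this case we may choose $\psi_C$ to vanish outside a bounded set.
\end{proof}

\begin{corollary}\label{cor:existence}
    If there are infinite clusters of both colors, then there is an infinite component.
\end{corollary}

\begin{proof}
    Choose gaps $x$ and $x'$ of different colors in infinite clusters. The number of points between them is odd, so $\psi_C(x)\neq\psi_C(x')$ for some component $C$. By Theorem~\ref{thm:cuts}, $C$ is infinite.
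\end{proof}

For uniqueness we use cycles of length two in the spine.

\begin{lemma}\label{lem:two-cycle}
    Suppose that the gaps $a<b$ belong to one face of $F^\sigma$, and that the gaps $a-1$ and $b-1$ are joined by a chain. Let $v$ be a point with $a<v<b$ such that no link of side $\sigma$ in this chain passes over $v$. If the component of $v$ is infinite, then it contains the points $a$ and $b$.
\end{lemma}

\begin{proof}
    Add the link $(a,b)$ of side $\sigma$ to the links of the chain. For a point $w$, let $n^\rho(w)\in\F_2$ be the parity of the number of these links that have side $\rho$ and pass over $w$. Together with the steps from $a-1$ to $a$ and from $b$ to $b-1$, the links form a closed walk on the gaps. Therefore $n^+(w)=n^-(w)$ for $w\notin\{a,b\}$. By Definition~\ref{def:face}, the function $n^\rho$ takes equal values at the two ends of every arc of $F^\rho$. Thus $n^\sigma$ is constant along every path of arcs avoiding $a$ and $b$.

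    We have $n^\sigma(v)=1$, while $n^\sigma$ vanishes outside a bounded set. Hence each of the two infinite rays of arcs starting at $v$ meets $\{a,b\}$. These rays have only $v$ in common, and the lemma follows.
\end{proof}

\section{Construction of the matching}\label{sec:construction}
\subsection{Profiles and blocks}
A \emph{profile} is an integer-valued function $\varphi$ on an interval of gaps, with increments in $\{-1,0,1\}$. Its \emph{rounding} is the function $h$ for which $h(x)$ is the least integer satisfying $h(x)\geq\varphi(x)$ and $h(x)\equiv x\pmod2$. The increments of $h$ are odd and have absolute value at most $2$, so they equal $\pm1$.

We call $x$ a \emph{$y$-gap} of $\varphi$ if $\varphi(x)=y$ and $x\equiv y\pmod 2$. If the rounding of $\varphi$ is the height function of a matching, then
\begin{equation}\label{eq:face rule}
    \text{two $y$-gaps belong to the same face whenever $\varphi\geq y$ between them.}
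\end{equation}

Put
$$
P_k:=(k!)^2,\qquad m_k:=\lfloor k/3\rfloor,\qquad L_k:=P_{2m_k}+3k.
$$
For $k>10$ we have $2m_k\leq k-3$, and hence $L_k\leq P_{k-2}$. Writing $m=m_k$, define the \emph{staircase} of level $k>10$ by
$$
s_k(d):=
\begin{cases}
0, & d\leq0,\\
1, & 0<d\leq P_{m+1},\\
i, & P_{m+i-1}<d\leq P_{m+i},\quad 2\leq i\leq m,\\
m+d-P_{2m}, & d>P_{2m}.
\end{cases}
$$

\begin{definition}\label{def:rim}
    The \emph{passive rim} of level $k$ is the profile $\min\{s_k(x),s_k(P_k-x)\}$ on $[0,P_k]$. Its \emph{feet} are $0$ and $P_k$. The \emph{active rim} of level $k$ has feet $p=P_{k-2}$ and $q=P_k-P_{k-1}$. It equals
    $$
    \min\{s_k(x-p),\ 1+s_k(q-x)\}\qquad\text{for }0\leq x<P_k,
    $$
    and equals $0$ at $P_k$. Its \emph{left zone} is $[0,p]$, where it equals $0$, and its \emph{right zone} is $[q,P_k-1]$, where it equals $1$. See Fig.~\ref{fig:rims}.
\end{definition}

\begin{figure}[ht]
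    \centering
    \begin{tikzpicture}[scale=0.95, lab/.style={font=\scriptsize}]
        \draw[black!45] (-0.1,0) -- (5.1,0);
        \draw[ultra thick] (0,0) -- (0.1,0.3) -- (0.25,0.3) -- (0.35,0.6) -- (0.7,0.6)
            -- (0.8,0.9) -- (1.5,0.9) -- (1.8,1.8);
        \draw[ultra thick] (5,0) -- (4.9,0.3) -- (4.75,0.3) -- (4.65,0.6) -- (4.3,0.6)
            -- (4.2,0.9) -- (3.5,0.9) -- (3.2,1.8);
        \node at (2.5,1.7) {$\cdots$};
        \node[lab, below] at (0,0) {$0$};
        \node[lab, below] at (5,0) {$P_k$};
        \node[font=\small] at (2.5,-0.8) {(a) Passive};
        \begin{scope}[xshift=6.2cm]
            \draw[black!45] (-0.1,0) -- (8.1,0);
            \draw[ultra thick] (0,0) -- (1.3,0) -- (1.4,0.3) -- (1.55,0.3) -- (1.65,0.6)
                -- (2,0.6) -- (2.1,0.9) -- (2.8,0.9) -- (3.1,1.8);
            \draw[ultra thick] (8,0) -- (7.9,0.3) -- (5.9,0.3) -- (5.8,0.6) -- (5.65,0.6)
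                -- (5.55,0.9) -- (5.2,0.9) -- (5.1,1.2) -- (4.4,1.2) -- (4.2,1.8);
            \node at (3.65,1.7) {$\cdots$};
            \draw[dotted] (5.9,0) -- (5.9,0.3);
            \node[lab, above] at (0.6,0) {left zone};
            \node[lab, above] at (6.9,0.3) {right zone};
            \node[lab, below] at (0,0) {$0$};
            \node[lab, below] at (1.3,0) {$p$};
            \node[lab, below] at (5.9,0) {$q$};
            \node[lab, below] at (8,0) {$P_k$};
            \node[font=\small] at (4,-0.8) {(b) Active};
        \end{scope}
    \end{tikzpicture}
    \caption{The two rims of level $k$ (not to scale).}
    \label{fig:rims}
\end{figure}

\begin{definition}\label{def:block}
    The only \emph{block} of level $10$ is the interval $[0,P_{10}]$ with the zero profile. A block of level $k>10$ is the interval $[0,P_k]$ with the following data:
    \begin{itemize}
        \item a \emph{type}, active or passive;
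        \item an \emph{offset} $o$, which is $0$ for a passive block and belongs to $\{0,\dots,k\}$ for an active one;
        \item its \emph{children}, which are blocks of level $k-1$, one placed on each interval $[o+iP_{k-1},o+(i+1)P_{k-1}]$, $i\in\Z$, that meets $(0,P_k)$.
    \end{itemize}
    The profiles of the children are raised by $2$ if $o$ is even and by $3$ if $o$ is odd. The profile of the block is the minimum, on $[0,P_k]$, of the raised profiles of the children and the rim of its type. We say that the rim is \emph{idle} at a gap if the minimum is attained there by a child.
\end{definition}

By induction, the profile of a block of level $k$ takes values in $[0,3k]$ and vanishes at both ends. When a block is placed on $[a,a+P_k]$ and raised by $\beta$ in total, we call $\beta$ its \emph{base}. We always have $\beta\equiv a\pmod2$, so placing a block commutes with rounding.

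\begin{lemma}\label{lem:block}
    Consider a block of level $k>10$.
    \begin{enumerate}
        \item Its rim is idle at every gap that lies between the feet and at distance at least $L_k$ from both. In particular, it is idle on $[2P_{k-1},P_k-2P_{k-1}]$.
        \item For each color, the rounding of its profile has a face of this color that meets both $[0,P_{k-2}+1]$ and $[P_k-1,P_k]$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    The first assertion holds because $s_k(d)\geq3k$ for $d\geq L_k$. For the second, let $p$ be the left foot. It is even, and the profile vanishes at $p$ and $P_k$ and is positive between them. Hence $p$ and $P_k$ belong to one face, and $p+1$ and $P_k-1$ belong to another.
\end{proof}

\begin{remark}
    An odd offset exchanges the colors of all faces of the children relative to the rim. The parities of the offsets are independent coordinates in $\F_2$, one for each active block. They play the part of the component flips of~\cite{BG}.
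\end{remark}

\begin{definition}\label{def:hierarchy}
    A \emph{hierarchy} is a sequence of placed blocks $I_k=[a_k,a_k+P_k]$, $k\geq10$, with $a_k\leq0<a_k+P_k$, such that
    \begin{itemize}
        \item $I_{k-1}$ is a child of $I_k$;
        \item for $j\geq k/2$, all descendants of $I_k$ of level $j$ have the same type.
    \end{itemize}
    We normalize the bases by giving $I_{10}$ the base $a_{10}$. The block $I_k$ is \emph{centered} if $0$ is at distance at least $10P_{k-1}$ from both of its ends. The hierarchy is \emph{centered} if all but finitely many $I_k$ are centered.
\end{definition}

If $I_k$ is centered, then its rim is idle on $I_{k-1}$. A centered hierarchy therefore defines a profile $\varphi$ on $\Z$ that agrees with the placed profile of $I_k$ for all large $k$. The rounding of $\varphi$ is the height function of a noncrossing perfect matching, which we call the \emph{matching of the hierarchy}.

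\subsection{The random hierarchy}
A \emph{random block} of level $k$ is sampled as follows. The type of a block of level $j>10$ is decided by a coin that shows ``active'' with probability $j^{-2/3}$. If $2j\leq k$, then each block of level $2j$ tosses one such coin for all of its descendants of level $j$. If $k/2<j\leq k$, then one coin is tossed for all blocks of level $j$. All coins are independent. Given the types, the offsets of the active blocks are independent and uniform.

Let $U_k$ be an independent uniform element of $[0,P_k)$. Consider the child containing $U_k$, with the convention that a child contains its left end but not its right end. It is a random block of level $k-1$. The position of $U_k$ in it is
\begin{equation}\label{eq:positions}
    U_{k-1}=(U_k-o_k)\bmod P_{k-1},
\end{equation}
where $o_k$ is the offset of the parent. Since $P_{k-1}$ divides $P_k$, this position is uniform and independent of the child. Kolmogorov's extension theorem thus gives a random hierarchy with $a_k=-U_k$. In it, the types of the blocks $I_k$ are independent.

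The block $I_k$ fails to be centered with probability $O(P_{k-1}/P_k)=O(k^{-2})$. Hence the event $\Omega_k$ that $I_i$ is centered for all $i\geq k$ satisfies
\begin{equation}\label{eq:centered}
    \PP(\Omega_k)=1-O(1/k),
\end{equation}
and the hierarchy is almost surely centered. We define $F$ to be its matching.

\begin{theorem}\label{thm:tail}
    The matching $F$ is stationary and has trivial tail. Moreover, $\E|F(0)|^\alpha<\infty$ for every $0<\alpha<1$.
\end{theorem}

\begin{proof}
    Let $A$ be an event depending on finitely many increments of the height function $h$ of $F$. Such events generate the $\sigma$-field of $F$. Let $A_j$ be the same event read from the rounded profile of the placed block $I_j$; we declare that it fails if the increments do not fit into $I_j$. By~\eqref{eq:centered}, $\PP(A\mathbin{\triangle}A_j)\to0$.

    \textbf{Stationarity.} The laws of $U_j$ and $U_j+1$ are at total variation distance $1/P_j$. Letting $j\to\infty$, we see that $A$ and its translate have the same probability.

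    \textbf{The tail.} Fix $j$, and let $k\geq2j$. Let $\mathcal F_k$ be generated by all data of the hierarchy except the offsets of $I_k$ and its descendants and the coins tossed by these blocks. In particular, $U_k$ and the types of $I_i$ for $k/2<i\leq k$ are $\mathcal F_k$-measurable.

    With probability tending to $1$ as $k\to\infty$, one of these blocks $I_i$ is active. Condition on $\mathcal F_k$ and fix such an $i$. The offset $o_i$ is uniform on $\{0,\dots,i\}$. The children of $I_i$ are identically distributed, so $o_i$ is independent of the other offsets $o_{j+1},\dots,o_k$ and of the unplaced block $I_j$. The latter has the law of a random block of level $j$, because all of its coins are tossed inside $I_k$. By~\eqref{eq:positions},
    $$
    U_j\equiv U_k-o_k-\dots-o_{j+1}\pmod{P_j},
    $$
    and the law of $o_i\bmod P_j$ is within $2P_j/k$ of the uniform law in total variation. Thus $\PP(A_j\mid\mathcal F_k)\to\PP(A_j)$ in probability as $k\to\infty$.

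    On $\Omega_k$, the points between the ends of $I_k$ are matched among themselves, and the rest of $F$ is determined by $\mathcal F_k$. So if $E$ is a tail event, then $E\cap\Omega_k\in\mathcal F_k$. It follows that $E$ is independent of every $A_j$, hence of every $A$, and hence of itself.

    \textbf{The moments.} Let $D_k$ be the difference between the maximum and the minimum of $h$ on $[0,P_k]$. At most $2D_k$ of the points $1,\dots,P_k$ have their partners outside this set. For $i>k$, on $\Omega_i$ we have $[0,P_k]\subset I_i$ and $D_k\leq3i+1$. Since also $D_k\leq P_k$, estimate~\eqref{eq:centered} gives $\E D_k=O(k+\log P_k)=O(k\log k)$. By stationarity,
    $$
    \PP\bigl(|F(0)|\geq P_k\bigr)=O\left(\frac{k\log k}{P_k}\right).
    $$
    The series $\sum_kP_{k+1}^\alpha P_k^{-1}k\log k$ converges for $\alpha<1$, which proves the last assertion.
\end{proof}

\begin{remark}
    No stationary perfect matching that is ergodic under the translation by $2$ has $\E|F(0)|<\infty$. Indeed, in that case the number of arcs over a gap would be finite. Its parity would alternate from gap to gap, and would give an invariant event of probability $1/2$.
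\end{remark}

\section{The infinite path}\label{sec:path}
\subsection{Regular pairs}
Consider two hierarchies $(I_k^+)$ and $(I_k^-)$. We call a level $k$ \emph{active} if $I_k^+$ or $I_k^-$ is active.

\begin{definition}\label{def:regular}
    A pair of centered hierarchies is \emph{regular} if it has infinitely many active levels and the following conditions hold for all sufficiently large $k$.
    \begin{enumerate}
        \item The distance from $a_k^+-a_k^-$ to $P_k\Z$ is at least $10P_{k-1}$.
        \item If $k$ is active, then exactly one of $I_k^+$ and $I_k^-$ is active, and the next active level $k'$ satisfies $k+3\leq k'\leq1.01k$.
    \end{enumerate}
\end{definition}

\begin{lemma}\label{lem:regular}
    Two independent random hierarchies almost surely form a regular pair.
\end{lemma}

\begin{proof}
    The difference $a_k^+-a_k^-$ is uniform modulo $P_k$, so the first condition fails with probability $O(k^{-2})$. The probability that at least two of the six blocks $I_k^\pm,I_{k+1}^\pm,I_{k+2}^\pm$ are active is $O(k^{-4/3})$. The probability that $(k,1.01k]$ contains no active level is $O(\exp(-ck^{1/3}))$ for some $c>0$. All three bounds are summable, and the Borel--Cantelli lemma applies.
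\end{proof}

The rest of the argument is deterministic. Fix a regular pair, and let $\varphi^\pm$ and $F^\pm$ be its profiles and matchings. Let $I_k^\sigma$ be an active block of large level, with base $\beta$. By~\eqref{eq:face rule}, the $\beta$-gaps of its left zone belong to one face of $F^\sigma$, and so do the $(\beta+1)$-gaps of its right zone. We call these the two \emph{zone faces} of the block. They have different colors.

\subsection{Linking theorem}
\begin{theorem}\label{thm:linking}
    Let $k<k'$ be consecutive active levels, with $k$ sufficiently large. Let $I=I_k^\sigma=[a,b]$ and $J=I_{k'}^{\sigma'}$ be the corresponding active blocks.
    \begin{enumerate}
        \item Each zone face of $I$ lies in the same cluster as the zone face of $J$ of the same color.
        \item The gaps $a-1$ and $b-1$ are joined by a chain in which no link of side $\sigma$ passes over a point of $[-P_{k-2},P_{k-2}]$.
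    \end{enumerate}
\end{theorem}

The sides $\sigma$ and $\sigma'$ may be equal or different, and no assumption is made on the offsets. We construct two chains of different colors running from one zone of $J$ to the other. Each chain follows a fixed height of one of the two profiles. Where that profile drops below this height, the chain crosses through a face of the opposite matching.

\begin{proof}
    Let $p<q$ be the feet of $J$. All gaps considered below lie within $2P_{k'}$ of the origin. There $\varphi^\rho$ is the profile of $I_{k'+1}^\rho$, and the rim of this block is idle. By a \emph{block of side $\rho$} we mean a descendant of $I_{k'+1}^\rho$. For $k-1\leq j\leq k'$, all blocks of side $\rho$ and level $j$ have the same type as $I_j^\rho$, by Definition~\ref{def:hierarchy}. So in this range of levels the only active blocks are those of side $\sigma$ and level $k$ and those of side $\sigma'$ and level $k'$. Since $k'\leq1.01k$ and $k$ is large, we have
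    \begin{equation}\label{eq:scales}
        2(k'-k)+4\leq k/4\leq m_\ell,\qquad 2m_\ell\leq k-3,\qquad L_\ell\leq P_{k-2}
        \qquad (k-1\leq\ell\leq k').
    \end{equation}

    \textbf{The two grids stay apart.} Let $k/4\leq i\leq k-1$. Call a gap \emph{$i$-marked} on side $\rho$ if it is an end of a block of side $\rho$ and level at least $i$. We also regard $p$ and $q$ as $i$-marked on side $\sigma'$, and the right feet of the blocks of side $\sigma$ and level $k$ as $i$-marked on side $\sigma$. Modulo $P_i$, each $i$-marked gap of side $\rho$ differs from $a^\rho_{k'+1}$ by a sum of offsets, which lies in $[0,(k'+1)^2]$. This applies in particular to $a_i^\rho$. The first condition of Definition~\ref{def:regular} now shows that
    \begin{equation}\label{eq:apart}
        |x^+-x^-|\geq10P_{i-1}-2(k'+1)^2\geq9P_{i-1}
    \end{equation}
    whenever $x^+$ and $x^-$ are $i$-marked on opposite sides.

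    \textbf{The two heights.} Fix a side $\rho$. Put $t=k$ if $\rho=\sigma$, and $t=k-1$ if $\rho=\bar\sigma$. If $\rho=\sigma'$, consider the descendants of $J$ of level $t$; otherwise, consider all blocks of side $\rho$ and level $t$. Passive blocks have offset zero. Hence the blocks under consideration have a common base $c^\rho$, and their ends form an arithmetic progression with difference $P_t$, which we call the \emph{grid}. Define $y=y^\rho$ by
    $$
    y^\sigma=c^\sigma,\qquad
    y^{\bar\sigma}\in\{c^{\bar\sigma},c^{\bar\sigma}+1\},\qquad
    y^{\bar\sigma}\equiv c^\sigma+1\pmod2.
    $$
    Thus the parity of $y^\sigma$ is the color of the left zone face of $I$, and the parity of $y^{\bar\sigma}$ is the color of its right zone face.

    Next we choose \emph{nodes} $u_0<\dots<u_n$ of side $\rho$. If $\rho\neq\sigma'$, these are the elements of the grid from the last one before $p$ to the first one after $q$. If $\rho=\sigma'$, these are $u_0=p$, $u_n=q$, and the elements of the grid in $(p+k',q)$. In the latter case the grid contains $p+o$ and $q+o$, where $o\leq k'$ is the offset of $J$; we have merely replaced these two gaps by $p$ and $q$. Consecutive nodes are at distance at least $P_{k-1}-k'$, and every node is $i$-marked on side $\rho$ for all $i$ as above.

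    \textbf{Faces between nodes.} Blocks of levels less than $t$ have bases at least $c^\rho+2>y$. If $\rho=\sigma$, then the blocks of level $t$ do not go below $y$ either. Hence, on $[u_0,u_n]$, the profile $\varphi^\rho$ can go below $y$ only along a staircase of a passive rim of level at least $t$ or, if $\rho=\sigma'$, of the rim of $J$. Each such staircase starts within $k'$ of a node.

    Suppose that a staircase of level $\ell$ starts at a height $\beta<y$. Passing to a child raises the base by $2$, or by at most $3$ in the case of $J$, so $y-\beta\leq2(k'-k)+4\leq m_\ell$. Call $j=m_\ell+y-\beta$ the \emph{index} of the staircase. By~\eqref{eq:scales},
    $$
    k/4\leq j\leq k-3.
    $$
    The staircase is below $y$ only within $P_{j-1}$ of its start, and it equals $y$ at the distances in $(P_{j-1},P_j]$.

    Let $u$ be a node near which some staircase starts below $y$; we call such a node \emph{low}. The staircases of the highest level near $u$ start exactly at $u$. There is one in each direction, except that at $p$ and $q$ there is only the inward one. Let $j=j(u)$ be their common index. All other staircases near $u$ start higher and have lower levels, so they have smaller indices or do not go below $y$. Since $P_{j-2}+k'\leq P_{j-1}$, they are not below $y$ at distances greater than $P_{j-1}$ from $u$. Put
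    $$
    T^-(u)=[u-P_j,\,u-P_{j-1}),\qquad T^+(u)=(u+P_{j-1},\,u+P_j].
    $$
    A node $u$ that is not low is an end of a block with base $c^\rho=y$, and it is a $y$-gap. For such a node put $T^\pm(u)=\{u\}$.

    We have shown that, for $0\leq r<n$, the profile $\varphi^\rho$ equals $y$ on $T^+(u_r)$ and on $T^-(u_{r+1})$, and is at least $y$ between them. By~\eqref{eq:face rule}, all gaps of parity $y$ in these two sets belong to one face $f_r$ of $F^\rho$.

    \textbf{Crossing a node.} We claim that
    \begin{equation}\label{eq:crossing}
        \parbox{0.82\linewidth}{for every low node $u\in[p,q]$, some face of $F^{\bar\rho}$ of parity $y$ meets both $T^-(u)$ and $T^+(u)$.}
    \end{equation}
    Let $j=j(u)$. By~\eqref{eq:apart} with $i=k-1$, the node $u$ is at distance at least $8P_{k-2}$ from the feet of the blocks of side $\bar\rho$ and levels $k,\dots,k'$ that contain it. It lies between the feet of each of them, with one possible exception: $\bar\rho=\sigma$ and $u$ belongs to the right zone of a block of level $k$. Apart from this exception, Lemma~\ref{lem:block} and~\eqref{eq:scales} show that their rims are idle within $P_j$ of $u$.

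    In the exceptional case, $u$ is at distance at least $8P_{k-2}$ from both ends of the zone. Thus $\varphi^\sigma=c^\sigma+1$ on $[u-P_j,u+P_j]$. Since $y\equiv c^\sigma+1\pmod 2$, the claim follows from~\eqref{eq:face rule}.

    Otherwise, let $B$ be the block of side $\bar\rho$ and level $j$ reached by passing repeatedly to the child that contains $u$. For $j<i\leq k-1$, the node $u$ is at distance at least $9P_{i-1}$ from the ends of the ancestor of $B$ of level $i$, by~\eqref{eq:apart}. So the rim of this ancestor is idle on $B$ too. Therefore $\varphi^{\bar\rho}$ agrees on $B$ with the placed profile of $B$. By~\eqref{eq:apart} with $i=j$, both ends of $B$ are at distances between $9P_{j-1}$ and $P_j$ from $u$. The face of parity $y$ given by Lemma~\ref{lem:block}(2) thus meets $T^-(u)$ and $T^+(u)$. This proves~\eqref{eq:crossing}.

    For $0<r<n$, the faces $f_{r-1}$ and $f_r$ coincide if $u_r$ is not low, and are joined by a link of side $\bar\rho$ if it is. Hence $f_0,\dots,f_{n-1}$ lie in one cluster $K^\rho$.

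    \textbf{Attaching to $J$.} Suppose that the zone face of $J$ of parity $y$ is the left one. If $\rho=\sigma'$, then $u_0=p$ is low and $T^-(p)$ lies in the left zone. So~\eqref{eq:crossing} joins the zone face to $f_0$. If $\rho\neq\sigma'$, then $9P_{k-2}\leq p-u_0\leq P_k$, while the zone has length $P_{k'-2}>P_k$. So $T^+(u_0)$ lies in the zone, and $f_0$ shares a gap with the zone face. If the zone face of parity $y$ is the right one, the same argument applies to $q$, $u_n$, and $f_{n-1}$. In all cases, $K^\rho$ contains the zone face of $J$ of its color.

    \textbf{Attaching to $I$.} Since $I_{k+1}^\sigma$ and $J$ are centered, $I$ and its left neighbor $I'$ are children of $I_{k+1}^\sigma$ lying in $(p+P_k,q-P_k)$, and $\varphi^\sigma$ agrees on them with their placed profiles. The gap $a$ is therefore a node of side $\sigma$ that is not low. It belongs to the left zone face of $I$, so this face lies in $K^\sigma$.

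    The grid of side $\bar\sigma$ has difference $P_{k-1}$. By~\eqref{eq:apart}, the right zone of $I$ contains a node $u$ of side $\bar\sigma$ together with $T^\pm(u)$. Hence the right zone face of $I$ lies in $K^{\bar\sigma}$. This proves~(1).

    In the same way, the right zone of $I'$ contains a node $u'$ of side $\bar\sigma$ together with $T^\pm(u')$. The gaps $a-1$ and $b-1$ belong to the right zone faces of $I'$ and $I$. Join $a-1$ to $T^+(u')$ and $T^-(u)$ to $b-1$ by links inside these zones. In between, use the faces $f_r$ of side $\bar\sigma$ and the links given by~\eqref{eq:crossing}. Every link of side $\sigma$ in this chain lies in one of the two zones or within $P_{k-3}$ of a node of side $\bar\sigma$. Since $I$ and $I_{k-1}^{\bar\sigma}$ are centered, these zones and nodes are at distance at least $10P_{k-2}$ from the origin. This proves~(2).
\end{proof}

\subsection{Existence and uniqueness}
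\begin{corollary}\label{cor:unique}
    The meandric system of a regular pair has exactly one infinite component.
\end{corollary}

\begin{proof}
    By Theorem~\ref{thm:linking}(1), the zone faces of a given color, taken over all sufficiently large active levels, lie in one cluster. They contain gaps arbitrarily far from the origin. Hence there are infinite clusters of both colors, and Corollary~\ref{cor:existence} gives an infinite component.

    Now let $v$ and $w$ be points in infinite components. Choose an active block $I_k^\sigma=[a,b]$ of so large a level that Theorem~\ref{thm:linking} applies and $|v|,|w|\leq P_{k-2}$. The gaps $a$ and $b$ belong to one face of $F^\sigma$. By Theorem~\ref{thm:linking}(2) and Lemma~\ref{lem:two-cycle}, the components of $v$ and $w$ both contain the point $a$, so they coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Let $F$ be the matching of the random hierarchy. Stationarity and properties~(1) and~(2) are given by Theorem~\ref{thm:tail}. Property~(3) follows from Lemma~\ref{lem:regular} and Corollary~\ref{cor:unique}.
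\end{proof}

\end{document}
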